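\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\bw}{bw}
\DeclareMathOperator{\vbw}{vbw}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}
\newcommand{\Prb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\SE}{\mathit{SE}}
\newcommand{\eps}{\varepsilon}

\title[Minimum bisections of de Bruijn graphs]{Required substrings give asymptotically minimum bisections of de Bruijn graphs}
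\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C35; Secondary 05A15, 60C05, 68R10}
\keywords{De Bruijn graph, shuffle-exchange graph, bisection width,
cutwidth, treewidth, cluster method}

\begin{document}

\begin{abstract}
The de Bruijn graph $B(q,n)$ has the $q$-ary words of length $n$ as vertices
and those of length $n+1$ as edges. Its bisection width has long been known
up to a constant factor. For $q=2$ and infinitely many $n$, Feldmann,
Monien, Mysliwietz and Tsch\"oke found a bisection with about
$(2\ln2)\,2^n/n$ edges by separating the words that contain a given
substring from the others, while the classical lower bound is $2^n/n$. We
prove that the bisection width is asymptotic to $(\ln2)\,q^{n+1}/n$ for
every $q$, so that their constant is optimal. We also show that the cutwidth
is asymptotic to $(2/e)\,q^{n+1}/n$ and the treewidth to $(2/e)\,q^n/n$, and
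we find the bisection width and cutwidth of the shuffle-exchange graph
asymptotically. The proof reads a cut as a set of forbidden factors of a
random word. Cancellation among signed clusters of overlapping occurrences
shows that the size of a cut defined by short substrings is essentially
determined by its density. The first term of the same expansion, applied to
the cut edges themselves, gives a matching isoperimetric inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The bisection width of a graph is the least number of edges whose removal
splits the vertices into two equal halves. It is a basic measure of an
interconnection network. Thompson~\cite{Thompson} used it to bound the area
of circuit layouts from below, and Kleitman, Leighton, Lepley and
Miller~\cite{KLLM} showed that his bound has the right order for the
shuffle-exchange graph. For that graph, and for the closely related binary
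de Bruijn graph, the bisection width has order $N/\log N$, where $N$ is the
number of vertices; see Leighton~\cite{Leighton}. For de Bruijn graphs over
general alphabets, Rolim, Tvrd\'ik, Trdli\v{c}ka and Vr\v{t}o~\cite{RTTV}
found the order of the edge and vertex bisection widths, and Raspaud,
S\'ykora and Vr\v{t}o~\cite{RSV} found the order of the cutwidth. These
results do not determine the leading constants.

Words with forbidden factors have been studied by different means. The
cluster method of Goulden and Jackson~\cite{GJ} counts them by
inclusion--exclusion over chains of overlapping occurrences, and Guibas and
Odlyzko~\cite{GO} expressed the counts through correlation polynomials. In a
recent paper on Penney's game for permutations, Roy Choudhury~\cite{RC}
observed that the signed clusters carried by a single sample add up to $-1$,
$0$ or $1$. That paper then bounds all long clusters at once by the
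probability that the occurrences form a connected chain. The estimate needs
no information on how the patterns overlap.

We apply this idea to cuts. Let $\Sigma$ be an alphabet with $q\ge2$
letters. The \emph{de Bruijn graph} $B(q,n)$ has vertex set $\Sigma^n$ and
edge set $\Sigma^{n+1}$, where the edge $x_0x_1\cdots x_n$ goes from
$x_0\cdots x_{n-1}$ to $x_1\cdots x_n$. For $A\subseteq\Sigma^n$, let
$\cut(A)$ be the number of edges, in either direction, with exactly one end
in $A$. The \emph{bisection width} is
\[
 \bw B(q,n)=\min\bigl\{\cut(A):|A|=\lfloor q^n/2\rfloor\bigr\}.
\]
The classical lower bound comes from routing. Each ordered pair of vertices
is joined by one directed walk of length $n$, and together these walks use
every edge $nq^{n-1}$ times. Hence
\begin{equation}\label{eq:routing}
 \cut(A)\ge\frac{2|A|\,(q^n-|A|)}{nq^{n-1}},
\end{equation}
which is about $q^{n+1}/(2n)$ for a bisection.

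\begin{example}\label{ex:00}
Take $q=2$ and $n=4$, and let $A$ consist of the words without the factor
$00$. There are $8$ such words of length four and $13$ of length five. So
$A$ contains half of the vertices, and $13$ of the $16$ edges that start in
$A$ also end in $A$. The other three are
\[
 01100,\qquad10100,\qquad11100.
\]
Three edges also enter $A$, so $\cut(A)=6$. The routing
bound~\eqref{eq:routing} gives only $\bw B(2,4)\ge4$.
\end{example}

Feldmann, Monien, Mysliwietz and Tsch\"oke~\cite{FMMT} introduced cuts of
this kind, defined by a \emph{required substring}. For an infinite set of
values of $n$ they obtained bisections of $B(2,n)$ with
$(2\ln2+o(1))\,2^n/n$ edges, improving the earlier constant $4$. To our
knowledge, the gap between $2\ln2\approx1.386$ and the constant $1$
from~\eqref{eq:routing} has remained since then.

\begin{question}\label{q:main}
Does $n\,2^{-n}\bw B(2,n)$ converge, and is its limit $2\ln2$?
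\end{question}

We show that the answer is yes, and we find the limit for every alphabet.
The \emph{vertex bisection width} $\vbw$ is the least number of vertices
whose removal leaves two sets, each with at most half of all the vertices,
and no edge between them. Put
\[
 \eps_n=\frac{(\ln n)^4}{n},\qquad \psi(x)=x\ln\frac1x,\qquad\psi(0)=0.
\]

\begin{theorem}\label{thm:main}
For all $q\ge2$ and $n\ge2$,
\[
 \bw B(q,n)=\bigl(\ln2+O(\eps_n)\bigr)\frac{q^{n+1}}n,\qquad
 \vbw B(q,n)=\bigl(\ln2+O(\eps_n)\bigr)\frac{q^n}n.
\]
\end{theorem}

This comes from an isoperimetric inequality that holds without error term.

\begin{theorem}\label{thm:iso}
Let $q\ge2$, $n\ge1$ and $A\subseteq\Sigma^n$, and put
$\alpha=\max(|A|,q^n-|A|)/q^n$. Then
\begin{equation}\label{eq:iso}
 \cut(A)\ge2q^{n+1}\alpha\,\bigl(1-\alpha^{1/n}\bigr).
\end{equation}
For $n\ge2$, the least cut among the sets of size $|A|$ is
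$(2\psi(\alpha)+O(\eps_n))\,q^{n+1}/n$.
\end{theorem}

Equality holds in~\eqref{eq:iso} for $A=I^n$ whenever $I\subseteq\Sigma$ and
$|I|^n\ge q^n/2$. For $B(2,4)$ the inequality gives
$\bw\ge32(1-2^{-1/4})>5$, so the bisection in Example~\ref{ex:00} is minimum.

The \emph{cutwidth} $\cw$ is the minimum, over all orderings of the vertices,
of the largest cut of an initial segment. A \emph{tree decomposition} assigns
a set of vertices, called a bag, to each node of a tree. Both ends of every
edge must lie in a common bag, and the nodes whose bags contain a given
vertex must form a nonempty subtree. The \emph{treewidth} $\tw$ is the least
possible size of the largest bag, minus one. The \emph{pathwidth} $\pw$ is
defined in the same way with paths in place of trees. For these three
parameters the constant is $2/e\approx0.736$, which exceeds
$\ln2\approx0.693$.

\begin{theorem}\label{thm:widths}
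For all $q\ge2$ and $n\ge2$,
\[
 \cw B(q,n)=\Bigl(\frac2e+O(\eps_n)\Bigr)\frac{q^{n+1}}n,
\]
and both $\tw B(q,n)$ and $\pw B(q,n)$ equal $(2/e+O(\eps_n))\,q^n/n$.
\end{theorem}

The closest inequalities that we know are the following. The case $n=2$
of~\eqref{eq:iso} follows from the maximal two-correlation of one-dependent
processes, found by Gandolfi, Keane and de Valk~\cite{GKV}. The constant
$1/e$ appears in Levenshtein's bound for non-overlapping
codes~\cite{Levenshtein}, and in Zakharov's recent bound~\cite{Zakharov} on
the product of the densities of two sets of words that do not overlap. Those
two results forbid overlaps of every length, whereas a cut counts pairs of
words that overlap in all but one letter.

Section~\ref{sec:clusters} expands the probability of a first occurrence in
signed clusters. Section~\ref{sec:cancel} uses the cancellation
from~\cite{RC} to estimate this probability for an arbitrary set of short
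words. Section~\ref{sec:upper} deduces all the upper bounds from a single
ordering of the vertices. In Section~\ref{sec:iso} we take the cut edges as
the forbidden words and prove Theorems~\ref{thm:main} and~\ref{thm:iso}.
Section~\ref{sec:trees} proves Theorem~\ref{thm:widths} and treats the
shuffle-exchange graph, and Section~\ref{sec:questions} raises two questions.

All implied constants are absolute; in particular, they do not depend on
$q$. The \emph{density} of $A\subseteq\Sigma^m$ is $\mu(A)=|A|/q^m$. Every
vertex has in-degree and out-degree $q$, so exactly $\cut(A)/2$ edges leave a
set $A$. We keep loops and pairs of opposite edges. Passing to the underlying
simple graph changes a cut by at most $\binom q2$, which is within the error
terms above.

\section{Clusters of overlapping factors}\label{sec:clusters}

This section relates first occurrences in a random word to signed clusters.
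Let $X_0,X_1,\ldots$ be independent uniform letters of $\Sigma$. Fix $t\ge1$
and an arbitrary set $T\subseteq\Sigma^t$, and put $p=\mu(T)$. An integer
$i\ge0$ is an \emph{occurrence} if $X_i\cdots X_{i+t-1}\in T$. A word
\emph{avoids} $T$ if none of its factors lies in $T$. Define
\[
 a_N=\Prb(X_0\cdots X_{N-1}\text{ avoids }T),\qquad u_N=a_{N-1}-a_N.
\]
Thus $a_N=1$ for $0\le N<t$, and for $N\ge t$ the number $u_N$ is the
probability that the first occurrence is $N-t$.

\begin{definition}\label{def:cluster}
A \emph{cluster of span $d$} is a set $M$ of occurrences with least element
$0$ and greatest element $d$, in which successive elements differ by less
than $t$. Its \emph{weight} is $(-1)^{|M|}$. We write $W_d$ for the total
weight of the clusters of span $d$, and $c_d=\E W_d$.
\end{definition}

For example, let $T=\{000\}$ and suppose that the random word begins with
$00000$. The clusters of span two are $\{0,2\}$ and $\{0,1,2\}$. Their
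weights are opposite, so $W_2=0$.

The next identity is a form of the cluster method~\cite{GJ}, and is the
analogue for words of \cite[Lemma~2.2]{RC}.

\begin{lemma}\label{lem:expansion}
For $N\ge t$,
\begin{equation}\label{eq:expansion}
 u_N=-\sum_{d=0}^{N-t}c_d\,a_{N-t-d}.
\end{equation}
\end{lemma}

\begin{proof}
For a finite set $M$ of nonnegative integers, let $P(M)$ be the probability
that all its elements are occurrences. Inclusion--exclusion gives
\[
 u_N=-\sum_M(-1)^{|M|}P(M),
\]
where $M$ runs over the sets with greatest element $N-t$. Write
$M=M'\cup M''$, where $M''$ is the longest final part of $M$ whose successive
elements differ by less than $t$. Let $N-t-d$ be the least element of $M''$.
For a given $M''$, the set $M'$ ranges over all subsets of
$\{0,\ldots,N-2t-d\}$. The letters involved in $M'$ are among the first
$N-t-d$, and those involved in $M''$ are not. Hence $P(M)=P(M')P(M'')$.

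The sum of $(-1)^{|M'|}P(M')$ over $M'$ is $a_{N-t-d}$, again by
inclusion--exclusion. For fixed $d$, the sum of $(-1)^{|M''|}P(M'')$ is $c_d$
by translation invariance.
\end{proof}

Since $c_0=-p$, the first term of~\eqref{eq:expansion} is $pa_{N-t}$. It is
an upper bound for the whole sum, and this has the following classical
consequence. The argument is that of the Golod--Shafarevich inequality and of
the local lemma; compare \cite{DK} and~\cite{Shearer}.

\begin{lemma}\label{lem:growth}
Let $0<x\le1$ and suppose that $p\le x^{t-1}(1-x)$. Then $a_N\ge xa_{N-1}$
for every $N\ge1$.
\end{lemma}

\begin{proof}
This is clear for $N<t$. Let $N\ge t$, and assume the claim for smaller
indices. If the first occurrence is $N-t$, then the first $N-t$ letters avoid
$T$ and the next $t$ letters form a word of $T$. These two events are
independent. Therefore
\[
 a_{N-1}-a_N\le pa_{N-t}\le px^{-(t-1)}a_{N-1}\le(1-x)a_{N-1}.\qedhere
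\]
\end{proof}

\section{Cancellation and the rate of first occurrences}\label{sec:cancel}

We next show that $u_{N+1}$ is almost determined by $a_N$ when $t$ is small
compared with $N$. The words of $T$ may overlap in any way, so a sample may
carry exponentially many clusters of span $d$. Their weights are controlled
by the following lemma, which is \cite[Lemma~3.1]{RC}. It is closely related
to the chains of Anick~\cite{Anick}; see also Dotsenko and
Khoroshkin~\cite{DK}. We include a proof.

\begin{lemma}\label{lem:cancel}
On every sample and for every $d\ge0$, we have
$W_0+\cdots+W_d\in\{0,-1\}$. In particular, $|W_d|\le1$.
\end{lemma}

\begin{proof}
Put $W_i=0$ for $i<0$ and $S_d=\sum_{i\le d}W_i$. Then $S_i=0$ for $i<0$, and
$S_0\in\{0,-1\}$. Let $d>0$. If $d$ is not an occurrence, then $W_d=0$ and
$S_d=S_{d-1}$. If it is an occurrence, deleting $d$ from a cluster of span
$d$ gives
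\[
 W_d=-\sum_{d-t<i<d}W_i,
\]
and so $S_d=S_{d-t}$. In both cases $S_d$ repeats an earlier value.
\end{proof}

Let $G_d$ be the event that some cluster of span $d$ exists. Since $W_d$
vanishes outside $G_d$, the lemma gives $|c_d|\le\Prb(G_d)$. As in
\cite[Lemma~3.3]{RC}, this probability is estimated with disjoint blocks of
letters.

\begin{lemma}\label{lem:tail}
We have $|c_d|\le p$ for every $d\ge0$. For $d\ge t$,
\[
 |c_d|\le p^2(tp)^m,\qquad\text{where }m=\Bigl\lfloor\frac{d-t}{2t}\Bigr\rfloor.
\]
\end{lemma}

\begin{proof}
On $G_d$, both $0$ and $d$ are occurrences, which gives the first bound. Now
let $d\ge t$. For $0\le j<m$ put $b_j=t+2tj$, so that $0<b_j$ and
$b_j+2t\le d$. A cluster of span $d$ moves from $0$ to $d$ in steps smaller
than $t$, so it meets $\{b_j,\ldots,b_j+t-1\}$. The event that this set
contains an occurrence has probability at most $tp$, and it depends only on
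the letters $X_i$ with $b_j\le i<b_j+2t$. These $m$ events and the
occurrences at $0$ and $d$ involve disjoint sets of letters, so their
probabilities multiply.
\end{proof}

The next proposition is a local form of the familiar exponential
approximation for waiting times. What matters for us is that it holds
uniformly over all sets $T$.

\begin{proposition}\label{prop:rate}
For every $T\subseteq\Sigma^t$ and every $N\ge2t$,
\begin{equation}\label{eq:rate}
 N(a_N-a_{N+1})=\psi(a_N)+O\Bigl(\frac{t^4}N\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Put $y=pN/t$. Considering only the starts $0,t,2t,\ldots$ gives
\begin{equation}\label{eq:disjoint}
 a_N\le(1-p)^{\lfloor N/t\rfloor}\le e^{-y/2}.
\end{equation}
Suppose first that $tp>1/8$. Then $y>z$, where $z=N/(8t^2)$. The left side
of~\eqref{eq:rate} lies between $0$ and
\[
 Na_N\le\frac{64t^4}N\,z^2e^{-z/2}=O\Bigl(\frac{t^4}N\Bigr).
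\]
Also $\psi(a_N)\le\sqrt{a_N}\le e^{-z/4}=O(t^2/N)$. This
proves~\eqref{eq:rate} in this case.

Now suppose that $tp\le1/8$. Then $(1-2p)^{t-1}\ge1/2$, so
Lemma~\ref{lem:growth} applies with $x=1-2p$. Hence the ratios
$\eta_j=u_j/a_{j-1}$ are defined and satisfy $0\le\eta_j\le2p$, and
\begin{equation}\label{eq:ratio}
 1\le\frac{a_{j-t-d}}{a_{j-1}}\le e^{4p(t+d)}\qquad(0\le d\le j-t).
\end{equation}
Put $\kappa=-(c_0+\cdots+c_{t-1})$. The sum $W_0+\cdots+W_{t-1}$ vanishes
unless $0$ is an occurrence, so Lemma~\ref{lem:cancel} gives
$0\le\kappa\le p$.

Let $j\ge2t$. Apply~\eqref{eq:expansion} to $u_j$ and divide by $a_{j-1}$.
For $d<t$ the ratio in~\eqref{eq:ratio} is $1+O(tp)$ and $|c_d|\le p$. These
terms therefore contribute $\kappa+O(t^2p^2)$. For $d\ge t$, let $m$ be as in
Lemma~\ref{lem:tail}. Then $t+d<2t(m+2)$, so the ratio is at most $e^{m+2}$.
At most $2t$ values of $d$ give the same $m$. The terms with $d\ge t$
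therefore contribute, in absolute value, at most
\[
 2tp^2\sum_{m\ge0}8^{-m}e^{m+2}=O(tp^2).
\]
We conclude that
\begin{equation}\label{eq:hazard}
 \eta_j=\kappa+O(t^2p^2)\qquad(j\ge2t).
\end{equation}

Since $a_N=\prod_{j=1}^N(1-\eta_j)$, and since $\eta_j-\kappa=O(p)$ for the
indices $j<2t$, it follows that
\[
 \ln\frac1{a_N}=\sum_{j=1}^N\bigl(\eta_j+O(p^2)\bigr)
 =N\kappa+O(Nt^2p^2+tp).
\]
Using~\eqref{eq:hazard} once more, with $j=N+1$, we obtain
\[
 N(a_N-a_{N+1})=Na_N\eta_{N+1}=\psi(a_N)+O\bigl(a_N(Nt^2p^2+tp)\bigr).
\]
Finally, $Nt^2p^2+tp=(y^2t^4+yt^2)/N$, and $a_N(y^2+y)$ is bounded
by~\eqref{eq:disjoint}.
\end{proof}

\section{Cut estimates for an ordering by least factors}\label{sec:upper}

We now prove all the upper bounds. For $2\le n<40$ the asymptotic statements
of Section~\ref{sec:intro} hold trivially, by the choice of the implied
constants. So assume that $n\ge40$, and put $h=\lceil3\log_qn\rceil$. Then
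$2h\le n-1$, $h=O(\ln n)$ and $q^{-h}\le n^{-3}$.

Fix any linear order on $\Sigma^h$. The \emph{key} of a vertex is its least
factor of length $h$. In sequence analysis this is called a
minimizer~\cite{Roberts}. Order the vertices of $B(q,n)$ by increasing key,
breaking ties arbitrarily. For a set $S$ of vertices, let $\partial S$ be the
set of vertices in $S$ that have a neighbor, in either direction, outside
$S$.

\begin{proposition}\label{prop:order}
Let $S$ be an initial segment of this ordering, and put $\beta=1-\mu(S)$.
Then
\[
 \cut(S)=\bigl(2\psi(\beta)+O(\eps_n)\bigr)\frac{q^{n+1}}n,\qquad
 |\partial S|\le\bigl(2\psi(\beta)+O(\eps_n)\bigr)\frac{q^n}n.
\]
\end{proposition}

\begin{proof}
We may assume that $S$ is nonempty. Let $w$ be the key of its last vertex,
let $T$ be the set of words that precede $w$ in $\Sigma^h$, and let $S_0$ be
the set of vertices with a factor in $T$. Then $S_0\subseteq S$. Every vertex
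of $S\setminus S_0$ contains $w$, so
\[
 \mu(S\setminus S_0)\le nq^{-h}\le n^{-2}.
\]
With $a_N$ defined from $T$ as in Section~\ref{sec:clusters}, this gives
\begin{equation}\label{eq:rounding}
 \beta=a_n+O(n^{-2}),\qquad \cut(S)=\cut(S_0)+O(q^{n+1}/n^2),\qquad
 |\partial S|\le|\partial S_0|+q^n/n^2.
\end{equation}

An edge enters $S_0$ exactly when it has a factor in $T$ and its first $n$
letters avoid $T$. Hence
\[
 \cut(S_0)=2q^{n+1}(a_n-a_{n+1}).
\]
A vertex of $\partial S_0$ has a factor in $T$, while either its first $n-1$
letters or its last $n-1$ letters avoid $T$. Each of these two conditions
defines a set of density $a_{n-1}-a_n$. Hence
\[
 |\partial S_0|\le2q^n(a_{n-1}-a_n).
\]

Apply Proposition~\ref{prop:rate} with $t=h$, and with $N=n$ and $N=n-1$. It
gives
\[
 n(a_n-a_{n+1})=\psi(a_n)+O(\eps_n),\qquad
 n(a_{n-1}-a_n)=\psi(a_{n-1})+O(\eps_n).
\]
In particular $a_{n-1}-a_n=O(1/n)$, so both $a_n$ and $a_{n-1}$ are within
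$O(1/n)$ of $\beta$. Changing the argument of $\psi$ by $O(1/n)$ within
$[0,1]$ changes its value by $O((\ln n)/n)$. We may therefore replace
$\psi(a_n)$ and $\psi(a_{n-1})$ by $\psi(\beta)$. Together
with~\eqref{eq:rounding}, this proves both estimates.
\end{proof}

\begin{corollary}\label{cor:upper}
The upper bounds in Theorems~\ref{thm:main}, \ref{thm:iso}
and~\ref{thm:widths} hold.
\end{corollary}

\begin{proof}
A set and its complement have the same cut. For Theorem~\ref{thm:iso} it
therefore suffices to take the initial segment with $\beta=\alpha$. Since
$2\psi(1/2)=\ln2$, this includes the bound on $\bw$.

For $\vbw$, let $S$ be the initial segment with $\lceil q^n/2\rceil$
vertices. The graph is connected, so $\partial S$ is nonempty. Removing
$\partial S$ separates $S\setminus\partial S$ from the complement of $S$, and
each of these sets has at most $q^n/2$ vertices.

The maximum of $\psi$ is $1/e$, which gives the bound on $\cw$. Lastly, let
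$v_1,v_2,\ldots$ be the ordering, and put $S_i=\{v_1,\ldots,v_i\}$. The bags
$\partial S_{i-1}\cup\{v_i\}$ form a path decomposition. Thus
$\tw B(q,n)\le\pw B(q,n)\le\max_i|\partial S_i|$.
\end{proof}

\section{The isoperimetric inequality}\label{sec:iso}

For the lower bounds we take $T$ to be a set of edges, so that $t=n+1$. The
random word then describes a random walk on $B(q,n)$, whose position at time
$i$ is $X_i\cdots X_{i+n-1}$.

For a directed subgraph $H$ of $B(q,n)$, let $\rho(H)$ be the spectral radius
of its adjacency matrix divided by $q$. For a set $A$ of vertices, let
$\rho(A)$ refer to the induced subgraph, with $\rho(\varnothing)=0$. The
number of walks of length $L$ in $H$ is the sum of the entries of the $L$-th
power of the adjacency matrix. By Gelfand's formula,
\begin{equation}\label{eq:gelfand}
 \rho(H)=\lim_{L\to\infty}
 \Prb(\text{the walk stays in $H$ up to time $L$})^{1/L}.
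\end{equation}
The positions at times $0,n,2n,\ldots$ are independent and uniform. It
follows that
\begin{equation}\label{eq:rho-density}
 \rho(A)^n\le\mu(A).
\end{equation}

\begin{lemma}\label{lem:partition}
Let $A_1,\ldots,A_m$ partition the vertices of $B(q,n)$, with empty parts
allowed, and let $0<x\le1$. If the edges joining different parts have density
at most $2x^n(1-x)$, then $\rho(A_j)\ge x$ for some $j$.
\end{lemma}

\begin{proof}
Let $T$ be the set of edges that go from a part to a part with smaller index.
After reversing the numbering if necessary, we may assume that $T$ contains
at most half of the edges joining different parts. Then
$\mu(T)\le x^n(1-x)$, and Lemma~\ref{lem:growth} gives $a_N\ge x^N$ for every
$N$.

Let $H$ be obtained from $B(q,n)$ by deleting the edges in $T$. The walk
stays in $H$ up to time $L$ with probability $a_{n+L}$, so $\rho(H)\ge x$
by~\eqref{eq:gelfand}. The adjacency matrix of $H$ is block triangular, and
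its diagonal blocks belong to the subgraphs induced on the parts. Hence
$\rho(H)=\max_j\rho(A_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Put $r=\alpha^{1/n}$, and suppose that $\cut(A)<2q^{n+1}r^n(1-r)$. Then
$r<1$, and by continuity some $x$ with $r<x<1$ satisfies
$\cut(A)\le2q^{n+1}x^n(1-x)$. By Lemma~\ref{lem:partition}, either $A$ or its
complement has $\rho\ge x$. Both sets have density at most $\alpha$, so both
have $\rho\le r$ by~\eqref{eq:rho-density}. This contradiction
proves~\eqref{eq:iso}.

For $1/2\le\alpha\le1$ we have
\begin{equation}\label{eq:taylor}
 \alpha\bigl(1-\alpha^{1/n}\bigr)=\frac{\psi(\alpha)}n+O(n^{-2}).
\end{equation}
The second assertion now follows from Corollary~\ref{cor:upper}.
\end{proof}

To deal with sets of vertices that separate the graph, we pass to
$B(q,n+1)$, whose vertices are the edges of $B(q,n)$. An edge of $B(q,n+1)$
is a word $avb$ with $a,b\in\Sigma$ and $v\in\Sigma^n$. It joins the two
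edges $av$ and $vb$ of $B(q,n)$, which meet at $v$. We call $v$ the
\emph{middle} of $avb$. For any $S\subseteq\Sigma^n$, the edges of $B(q,n+1)$
with middle in $S$ have density $\mu(S)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The estimate for $\bw$ is Theorem~\ref{thm:iso} with $\alpha=1/2+O(q^{-n})$.
It remains to bound $\vbw$ from below. Let $A,S,A'$ partition the vertices,
with $\mu(A),\mu(A')\le1/2$ and no edge between $A$ and $A'$. Put
$\sigma=\mu(S)$. Since $\ln2<1$, we may assume that $\sigma\le1/n$.

Let $D\subseteq\Sigma^{n+1}$ be the set of edges with at least one end in
$A$. It contains all edges that start in $A$, and its other edges start in
$S$. Since $1/2-\sigma\le\mu(A)\le1/2$, we get $|\mu(D)-1/2|\le\sigma$.

Now regard $D$ as a set of vertices of $B(q,n+1)$. If $v\in A$, then $av$ and
$vb$ both lie in $D$, and if $v\in A'$, then neither does. So every edge of
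$B(q,n+1)$ with exactly one end in $D$ has its middle in $S$.
Apply~\eqref{eq:iso} and~\eqref{eq:taylor} to $B(q,n+1)$, with
$\alpha=\max(\mu(D),1-\mu(D))=1/2+O(1/n)$. We obtain
\[
 \sigma\ge2\alpha\bigl(1-\alpha^{1/(n+1)}\bigr)=\frac{\ln2+O(1/n)}n.\qedhere
\]
\end{proof}

\section{Heavy sets and tree decompositions}\label{sec:trees}

The constant $2/e$ is larger than $2\psi(\alpha)$ for every $\alpha\ge1/2$,
so Theorem~\ref{thm:widths} cannot be proved by looking at sizes alone. We
compare sets by $\rho$ instead. Put
\[
 x_n=\frac n{n+1},\qquad
 f_n=x_n^n(1-x_n)=\frac{x_n^{n+1}}n=\frac{n^n}{(n+1)^{n+1}}.
\]
The sequence $f_n$ is decreasing, and $nf_n=1/e+O(1/n)$. Call a set $A$ of
vertices of $B(q,n)$ \emph{heavy} if $\rho(A)\ge x_n$.
By~\eqref{eq:rho-density}, a heavy set has density at least $x_n^n>1/e$.

Lemma~\ref{lem:partition} shows that a partition has a heavy part whenever
the edges between its parts have density at most $2f_n$. The same threshold
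prevents both sides of a cut from being heavy.

\begin{lemma}\label{lem:splice}
If $A\subseteq\Sigma^n$ and its complement $A'$ are both heavy, then
$\cut(A)\ge2f_nq^{n+1}$.
\end{lemma}

\begin{proof}
Let $M$ and $M'$ be the adjacency matrices of the subgraphs induced on $A$
and $A'$. Their spectral radii $\lambda$ and $\lambda'$ are at least $qx_n$.
By the Perron--Frobenius theorem for nonnegative matrices, there are
probability vectors $\pi$ on $A$ and $\pi'$ on $A'$ with
\[
 \pi M=\lambda\pi,\qquad M'\pi'=\lambda'\pi'.
\]
Choose independent random vertices $U$ and $V$ with laws $\pi$ and $\pi'$.

Let $w$ be a word of length $i\le n$. From any vertex there is at most one
walk of length $i$ to a vertex that ends in $w$, namely the walk that appends
$w$. Therefore
\[
 \lambda^i\,\Prb(U\text{ ends in }w)
 =\sum_{u\in A}\pi(u)\sum_{\substack{v\in A\\v\text{ ends in }w}}M^i(u,v)\le1.
\]
Likewise, at most one walk of length $i$ leads to a given vertex from a
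vertex that begins with $w$. Hence
$(\lambda')^i\,\Prb(V\text{ begins with }w)\le1$.

The word $UV$ describes a walk with $n$ edges from $U\in A$ to $V\in A'$.
Each of these edges consists of the last $i$ letters of $U$ followed by the
first $n+1-i$ letters of $V$, where $1\le i\le n$. By the bounds above, it
equals any prescribed edge with probability at most $(qx_n)^{-(n+1)}$. The
walk must use one of the $\cut(A)/2$ edges that leave $A$. The union bound
gives
\[
 1\le n\cdot\frac{\cut(A)}2\cdot(qx_n)^{-(n+1)},
\]
which is the claim.
\end{proof}

We combine the two lemmas by pointing from each node of a tree decomposition
toward a heavy branch, as in the theory of tangles of Robertson and
Seymour~\cite{RS}.

\begin{proposition}\label{prop:tw}
For all $q\ge2$ and $n\ge1$,
\[
 \tw B(q,n)+1\ge2f_{n+1}q^n.
\]
\end{proposition}

\begin{proof}
Suppose that $B(q,n)$ has a tree decomposition in which every bag $Z_\tau$
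satisfies $\mu(Z_\tau)<2f_{n+1}$. Assign each edge of $B(q,n)$ to one node
whose bag contains both of its ends. Sets of edges will be regarded as sets
of vertices of $B(q,n+1)$, and the word heavy refers to that graph.

Fix a node $\tau$. Let $D_\tau$ be the set of edges assigned to $\tau$. For
each neighbor $\tau'$ of $\tau$, let $D_{\tau,\tau'}$ be the set of edges
assigned to nodes in the branch at $\tau$ that contains $\tau'$. These sets
partition $\Sigma^{n+1}$. If $av$ and $vb$ lie in different parts, then $v$
lies in the bags of two nodes whose connecting path contains $\tau$, and so
$v\in Z_\tau$. Thus the edges of $B(q,n+1)$ joining different parts have
density at most $\mu(Z_\tau)<2f_{n+1}$. By Lemma~\ref{lem:partition}, one of
the parts is heavy.

Every edge in $D_\tau$ starts in $Z_\tau$, so
\[
 \mu(D_\tau)\le\mu(Z_\tau)<2f_2=\frac8{27}<\frac1e.
\]
Hence $D_\tau$ is not heavy. So $\tau$ has a neighbor $\tau'$ for which
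$D_{\tau,\tau'}$ is heavy. Choose one such neighbor for each node.

A finite tree has more nodes than edges, so some two adjacent nodes $\tau$
and $\tau'$ choose each other. The heavy sets $D_{\tau,\tau'}$ and
$D_{\tau',\tau}$ are complementary. The edges of $B(q,n+1)$ between them join
different parts of the partition at $\tau$, so they have density less than
$2f_{n+1}$. This contradicts Lemma~\ref{lem:splice} for $B(q,n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:widths}]
The upper bounds are in Corollary~\ref{cor:upper}. Proposition~\ref{prop:tw}
gives the lower bound for the treewidth, and hence for the pathwidth.

For the cutwidth, take an optimal ordering $v_1,v_2,\ldots$ of $B(q,n)$. Let
$Z_i$ consist of the edges incident with $v_i$, together with the edges that
have one end before $v_i$ and the other after it. Then
$|Z_i|\le\cw B(q,n)+2q$. Each edge lies in an interval of the sets $Z_i$, and
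two edges that meet at $v_i$ both lie in $Z_i$. So these sets form a path
decomposition of $B(q,n+1)$. By Proposition~\ref{prop:tw},
\[
 \cw B(q,n)\ge2f_{n+2}q^{n+1}-2q
 =\Bigl(\frac2e+O\Bigl(\frac1n\Bigr)\Bigr)\frac{q^{n+1}}n.\qedhere
\]
\end{proof}

The results pass to the \emph{shuffle-exchange graph} $\SE(n)$. Its vertex
set is $\{0,1\}^n$. It has a shuffle edge from each $x_1x_2\cdots x_n$ to
$x_2\cdots x_nx_1$, and an exchange edge between $u0$ and $u1$ for each
$u\in\{0,1\}^{n-1}$.

\begin{corollary}\label{cor:se}
For $n\ge3$,
\[
 \bw\SE(n)=\bigl(\ln2+O(\eps_n)\bigr)\frac{2^n}n,\qquad
 \cw\SE(n)=\Bigl(\frac2e+O(\eps_n)\Bigr)\frac{2^n}n.
\]
\end{corollary}

\begin{proof}
We use two standard relations between the graphs. First, contracting the
exchange edges of $\SE(n)$ gives $B(2,n-1)$. Replace each vertex $u$ of
$B(2,n-1)$ by the pair $u0,u1$. A bisection then becomes a bisection with the
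same cut. An ordering becomes an ordering whose largest cut is greater by at
most $3$, since $\SE(n)$ has degree $3$. This gives the upper bounds.

Second, route the edge $x_0\cdots x_n$ of $B(2,n)$ along the shuffle edge
from $x_0\cdots x_{n-1}$ to $x_1\cdots x_{n-1}x_0$, followed by an exchange
edge if $x_n\ne x_0$. Every edge of $\SE(n)$ is used by two routes. The cut
of any set in $\SE(n)$ is therefore at least half of its cut in $B(2,n)$.
This gives the lower bounds.
\end{proof}

\section{Further questions}\label{sec:questions}

The relative error in our lower bound for the bisection width is $O(1/n)$,
while in the upper bound it is $O(\eps_n)$. For fixed $q$, a required
substring that divides the vertices evenly has length about $\log_qn$, so it
can start at only about $n-\log_qn$ positions of a vertex. This suggests a
correction whose size lies between these two errors.

\begin{question}\label{q:second}
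For fixed $q$, is $n\,q^{-(n+1)}\bw B(q,n)-\ln2$ of order $(\ln n)/n$?
\end{question}

Lemma~\ref{lem:partition} applies to any number of parts, but it gives no
information once the edges between the parts have density above $2f_n$. The
ordering of Section~\ref{sec:upper} provides a natural partition into any
number of equal parts, and we do not know whether it is the best one.

\begin{question}\label{q:parts}
Fix $r\ge3$, and divide the ordering by least factors into $r$ intervals of
nearly equal size. Is the number of edges joining different intervals
asymptotically the least possible among all partitions of $B(q,n)$ into $r$
nearly equal parts?
\end{question}

\end{document}
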